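\documentclass[reqno,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\title{Entropy and Topology of Fixed--Point Blow--Ups\\of the Ricci Flow without a Type~I Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\providecommand{\abs}[1]{\lvert #1\rvert}
\providecommand{\scal}[1]{\langle #1\rangle}
\providecommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\RRR}{\mathrm{R}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\finf}{f_\infty}
\newcommand{\Finf}{F_\infty}
\newcommand{\ginf}{g_\infty}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
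\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Mantegazza and M\"uller proved that blow--ups of a closed Type~I Ricci flow at a fixed point converge to shrinking solitons whose entropy is the limit $\sW$--density of that point. We study this statement for closed flows with no curvature bound. First, the limit density bounds Perelman's entropy integrand \emph{pointwise}. Second, if the tangent flows at a singularity are smooth with uniformly bounded scalar curvature, they are blow--up limits at a fixed point, with no loss of entropy, even when the singularity is of Type~II. These limits are all diffeomorphic, and the admissible fixed points form a continuum with their cohomology. At every other point all of the entropy is lost. We also treat singular tangent flows, in particular in dimension four.
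\end{abstract}

\section{Introduction and Main Results}

Throughout, $(M^n,g(t))$, $t\in[0,T)$, is a Ricci flow on a closed connected manifold which becomes singular at time $T<\infty$. We write
\[
\tau=T-t,\qquad s=-\log\tau,\qquad \wt g(t)=g(t)/\tau .
\]
The flow is of \emph{Type~I} if $\tau\abs{\Rm}$ is bounded, and of \emph{Type~II} otherwise. A point $p\in M$ is \emph{singular} if the curvature is unbounded on $V\times[0,T)$ for every neighborhood $V$ of $p$.

For Type~I flows, Naber~\cite{Nab10} and Enders--M\"uller--Topping~\cite{EMT11} showed that the blow--ups $(M,\wt g(t),p)$ at a fixed singular point subconverge to non--flat gradient shrinking solitons, or \emph{shrinkers}. Mantegazza and M\"uller~\cite{MM15} defined a density $\Theta(p)$ by means of adjoint heat kernels based at $(p,T)$. Their main result is that no entropy is lost in the limit, so that every such shrinker has entropy $\Theta(p)$. They expected convergence to a shrinker at every fixed point of a general singularity, and suggested that a weak form of their kernel bounds~\cite[Corollary~2.9]{MM15} might survive in the Type~II case. They also raised the question of uniqueness of noncompact limits.

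Hallgren~\cite{Hal} extended the theorem to flows with $\tau\RRR\leq C$, allowing singular limits. This bound holds for all closed K\"ahler--Ricci flows by Jian--Song~\cite{JS26}. Local notions of Type~I and Type~II points were developed by Buzano--Di~Matteo~\cite{BD}. With no curvature assumption, Bamler~\cite{Bam20a,Bam23,Bam20b} proved that every kernel based at time $T$ has \emph{tangent flows}, which are singular shrinkers with the expected entropy; see also Fang--Li~\cite{FL25} and Li--Wang~\cite{LW26}. In that theory the base point follows the mass of the kernel, and it is left open whether a tangent flow is seen from any fixed point of $M$. Tangent flows are known to be unique when one of them is smooth and compact~\cite{CMZ}, cylindrical~\cite{CM25,FL26,Li26} or asymptotically conical~\cite{LYZ26}.

Our aim is to recover the fixed--point theorem without a bound on the curvature of the flow. Let $u_{x,\sigma}$ be the solution of $\partial_tu=-\Delta u+\RRR u$ on $M\times[0,\sigma)$ which tends to $\delta_x$ as $t\to\sigma$.

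\begin{defn}[Kernels, densities and anchors]\label{defmain}
Let $\sU$ be the set of locally smooth limits of $u_{x_i,\sigma_i}$ with $\sigma_i\to T$, and let $\sU_p\subset\sU$ consist of those obtained with $x_i\equiv p$. For $u=(4\pi\tau)^{-n/2}e^{-f}\in\sU$ put $d\nu_t=u\,dV_{g(t)}$ and
\[
w=\tau\big(2\Delta f-\abs{\nabla f}^2+\RRR\big)+f-n,\qquad
\theta_u(t)=\int_Mw\,d\nu_t=\sW(g(t),f(t),\tau).
\]
The \emph{limit density} of $u$ is $\Theta(u)=\lim_{t\to T}\theta_u(t)$. A point $p\in M$ is an \emph{anchor} of $u$ if $\int_Md^2_{g(t)}(p,\cdot)\,d\nu_t\leq C\tau$ for some $C$ and all $t$.
\end{defn}

If $\sU_p=\{u\}$, then $\Theta(u)$ is the density $\Theta(p)$ of~\cite{MM15}. Our first result sharpens both Perelman's Harnack inequality $w\leq0$ and the no--loss theorem.

\begin{thm}[No loss of entropy, pointwise form]\label{pointwise}
Let $(M,g(t))$ be any closed Ricci flow as above.
\begin{enumerate}
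\item Every $u\in\sU$ satisfies
\begin{equation}\label{harnack}
w\leq\Theta(u)\qquad\text{on }M\times[0,T).
\end{equation}
Hence $\Theta(u)=\sup w$, and for every measurable $E\subset M$,
\begin{equation}\label{sets}
0\leq\Theta(u)\,\nu_t(E)-\int_Ew\,d\nu_t\leq\Theta(u)-\theta_u(t).
\end{equation}
If equality holds in~\eqref{harnack} at some $(x,t_0)$, then the flow is a shrinker on $[t_0,T)$.
\item Let $u_j\in\sU$ have potentials $f_j$, and let $t_j\to T$. If $(M,\wt g(t_j),f_j(t_j),p_j)$ converges smoothly to a complete shrinker, then the limit is normalized and $\sW(\ginf,\finf)=\lim_j\theta_{u_j}(t_j)$.
\end{enumerate}
\end{thm}

By~\eqref{sets}, entropy escapes from a blow--up exactly when mass does. The question is therefore whether anchors exist. We call the time $-1$ slices of the tangent flows of $u$ its \emph{tangent solitons}. Their properties, and the meaning of convergence to a singular shrinker, are recalled in Section~\ref{secSol}. The following is our main result.

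\begin{thm}[Fixed--point blow--ups and their topology]\label{main}
Let $u\in\sU$. Suppose that the tangent solitons of $u$ are smooth and that the critical values of their potentials have a common upper bound. The latter holds if their scalar curvatures are uniformly bounded.
\begin{enumerate}
\item The set $K$ of anchors of $u$ is nonempty, compact and connected.
\item Let $p\in K$. Then $\sU_p=\{u\}$, and
\begin{equation}\label{gaussp}
u(q,t)\leq C\tau^{-n/2}e^{-d^2_{g(t)}(p,q)/10\tau}\qquad\text{on }M\times[0,T).
\end{equation}
For every $t_j\to T$, a subsequence of $(M,\wt g(t_j),f(t_j),p)$ converges smoothly to a complete normalized shrinker with $\sW(\ginf,\finf)=\Theta(p)$. The limit is non--flat if and only if $p$ is singular. In that case $C^{-1}\leq\tau\RRR(p,t)\leq C$ for $t$ close to $T$.
\item Let $p\notin K$. Then for every $r$, both $\nu_t(B_{\wt g(t)}(p,r))$ and $\int_{B_{\wt g(t)}(p,r)}w\,d\nu_t$ tend to zero as $t\to T$.
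\item All tangent solitons of $u$ are diffeomorphic to one manifold $M_\infty$. The set $K$ has a basis of open neighborhoods diffeomorphic to $M_\infty$, and its \v{C}ech cohomology is $\check H^*(K)\cong H^*(M_\infty)$.
\end{enumerate}
\end{thm}

The hypothesis concerns only the limits. It holds for every Type~I flow. It holds for \emph{every} three--dimensional flow, since tangent solitons are then smooth with $\RRR\leq3/2$ by the classification in~\cite{CCZ08}. By the uniqueness theorems quoted above, it also holds in any dimension as soon as one tangent soliton is smooth and compact, cylindrical or asymptotically conical. In all these cases the singularity contains a point at which the curvature blows up at exactly the Type~I rate.

Singular tangent solitons are allowed in the next theorem. It uses the parabolic distance $d^*$ of~\cite{FL25}, recalled in~\eqref{dstar}. We call $p$ a \emph{weak anchor} of $u$ if $d^*((p,t),u)\leq C\sqrt\tau$ for $t$ close to $T$. For such a point $\sU_p=\{u\}$, and the space--time blow--ups at $p$ are the tangent flows of $u$. On a tangent soliton we write $\Finf=\finf-\Theta(u)$.

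\begin{thm}[Singular limits and dimension four]\label{singular}
Let $u\in\sU$.
\begin{enumerate}
\item Suppose that there are $c>n/2$ and $\delta>0$ such that, on every tangent soliton of $u$, the set $\{\abs{\Finf-c}\leq\delta\}$ consists of regular points at which $\abs{\nabla\Finf}^2\geq\delta$. Then $u$ has a weak anchor.
\item If $n=4$, this hypothesis holds whenever the tangent soliton is unique, or the tangent solitons have uniformly bounded scalar curvature.
\item Let $n=4$, let $p$ be a weak anchor and let $\eta>0$. There is a set $G$ of values of $s$, of measure at least $1-\eta$ in $[i,i+1]$ for every large integer $i$, with the following property. If $t_j\to T$ and $s(t_j)\in G$, then a subsequence of $(M,\wt g(t_j),p)$ converges in the pointed Gromov--Hausdorff sense, and smoothly off the singular points, to an orbifold shrinker of entropy $\Theta(p)$.
\end{enumerate}
\end{thm}

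We next prescribe the point and assume nothing about the limits. The global bounds of~\cite{MM15,Hal} can then be replaced by a condition on the volume element at that one point,
\[
J(p,t)=\frac{dV_{g(t)}}{dV_{g(0)}}(p)=\exp\Big(-\int_0^t\RRR(p,\sigma)\,d\sigma\Big).
\]

\begin{thm}[Blow--ups at a prescribed point]\label{prescribed}
Let $p\in M$.
\begin{enumerate}
\item If $p$ is singular, then either $J(p,t)=o(\tau^k)$ for every $k$, or some sequence $(M,\wt g(t_j))$ with $t_j\to T$ converges, based at $p$, to a singular shrinker of negative entropy.
\item If $J(p,t)\geq C^{-1}\tau^k$ for some $k$, then $\sU_p$ has a single element $u$. For every $\eta>0$ there is a set of values of $s$, of lower density at least $1-\eta$, along which the blow--ups subconverge, based at $p$, to singular shrinkers of entropy $\Theta(p)$.
\item If $\tau\RRR(p,t)\leq C$, then $p$ is an anchor of this kernel $u$.
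\end{enumerate}
\end{thm}

The exceptional case in Point~1 occurs. This gives a negative answer to the two Type~II expectations of~\cite{MM15} mentioned above.

\begin{prop}[Total loss of entropy]\label{example}
There are a Ricci flow on $S^3$ and a singular point $p$ such that no blow--up sequence based at $p$ converges to a shrinker of negative entropy. Every $u\in\sU_p$ has $\Theta(u)<0$, is in the situation of Point~3 of Theorem~\ref{main}, and violates the bound of~\cite[Corollary~2.9]{MM15}.
\end{prop}

\begin{rems}\
\begin{enumerate}
\item In a Type~I flow, every point is an anchor of its own kernel by Theorem~\ref{prescribed}. Hence Theorems~\ref{pointwise} and~\ref{main} contain Theorems~1.4--1.6 of~\cite{MM15}. To our knowledge, Point~4 of Theorem~\ref{main} is new already in this case. It gives uniqueness of the blow--up limit up to diffeomorphism at every Type~I singularity, whatever its ends are.
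\item The convergence $w\to\Theta(u)$ in $L^1(\nu_t)$ follows from~\cite[Section~7]{Bam20b}. Point~2 of Theorem~\ref{pointwise} is the argument of~\cite{MM15} combined with Bamler's Gaussian bound, and is included for completeness. The new part of that theorem is~\eqref{harnack}, with its consequence~\eqref{sets}. Its closest relative is Wang's Harnack inequality for solutions starting from an entropy minimizer~\cite[Theorem~4.2]{Wan18}.
\item Anchors are found by a trapping argument in the spirit of Wa\.zewski's principle, applied to sublevel sets of $f$. The Morse theory of the potential of a single shrinker goes back to Fang--Man--Zhang~\cite{FMZ08}. The covering argument for Point~3 of Theorem~\ref{singular} follows Topping~\cite{Top05}. Locating the mass of a kernel by playing Perelman's lower bound against Bamler's upper bound, as in Theorem~\ref{prescribed}, is a standard device.
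\item Two natural statements are not proved here. We do not obtain uniqueness of the limit up to isometry. Nor do we know whether every $u\in\sU$ has a weak anchor. Our proof needs one level of the potential which avoids the singular and critical points of all tangent solitons. Smoothness of the tangent solitons is, of course, necessary for Point~2 of Theorem~\ref{main}.
\end{enumerate}
\end{rems}

Section~\ref{secKer} lists the kernel estimates that we use, and Section~\ref{secW} contains the proof of Theorem~\ref{pointwise}. The facts about tangent solitons are stated in Section~\ref{secSol}. The remaining results are proved in Section~\ref{secProofs}.

\section{Adjoint Heat Kernels --- Basic Estimates}\label{secKer}

The families $\sU_p$ are nonempty and consist of positive solutions of mass one~\cite[Lemma~2.2]{MM15}. We write $\Box=\partial_t-\Delta$ and $\Phi=\Rc+\nabla^2f-g/2\tau$. The Nash entropy of $u$ is $\sN(t)=\int_Mf\,d\nu_t-n/2$. For an ordinary kernel $u_{x,\sigma}$, the same notation is used with $\tau=\sigma-t$. Its potential and measures are $f_{x,\sigma}$ and $\nu_{x,\sigma;t}$, and $\sN_{x,\sigma}(\lambda)$ is its Nash entropy at time $\sigma-\lambda$. The latter is non--increasing in $\lambda$.

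By the maximum principle, $\RRR\geq-C$, and $\sup\abs{\nabla h}$ is non--increasing when $\Box h=0$. For any smooth function $h$ we have $\frac d{dt}\int h\,d\nu_t=\int\Box h\,d\nu_t$.

\begin{lemma}[Known estimates]\label{known}
There are constants $C$, depending on the flow, and $H_n$, depending on $n$, such that the following holds for every $u_{x,\sigma}$ and every $u\in\sU$.
\begin{enumerate}
\item \textup{(\cite[Section~9]{Per02})} We have $w\leq0$ and $(-\partial_t-\Delta+\RRR)(wu)=-2\tau\abs\Phi^2u$.
\item \textup{(\cite{HN14})} For every smooth $h$, $\Var_{\nu_t}(h)\leq2\tau\int_M\abs{\nabla h}^2d\nu_t$.
\item \textup{(\cite[Section~5]{Bam20a})} We have $-C\leq\sN\leq0$ and $\tau\int_M\abs{\nabla f}^2d\nu_t\leq C$.
\item \textup{(\cite[Section~3 and Theorem~7.2]{Bam20a})} For each $t$ there is a \emph{center} $z_t\in M$ with
\begin{equation}\label{center}
\int_Md^2_{g(t)}(z_t,\cdot)\,d\nu_t\leq H_n\tau,\qquad f(\cdot,t)\geq\frac{d^2_{g(t)}(z_t,\cdot)}{9\tau}-C .
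\end{equation}
\item \textup{(\cite[Section~2]{Bam20a})} For any two such kernels, the Wasserstein distance $W_1^{g(t)}(\nu_t,\nu'_t)$ is non--decreasing in $t$.
\end{enumerate}
\end{lemma}

The references concern ordinary kernels. Since $M$ is compact, each statement passes to locally smooth limits. By~\eqref{center}, a point $p$ is an anchor if and only if $d_{\wt g(t)}(p,z_t)$ is bounded.

Perelman's comparison with the reduced length~\cite[Corollary~9.5]{Per02}, applied to the constant curve, gives
\begin{equation}\label{ell}
f_{p,\sigma}(p,t)\leq\frac1{2\sqrt{\sigma-t}}\int_t^\sigma\sqrt{\sigma-t'}\;\RRR_+(p,t')\,dt' .
\end{equation}

Let $r_{\Rm}(x,t)$ be the supremum of all $r$ such that $\abs\Rm\leq r^{-2}$ on $B_{g(t)}(x,r)$ at all times in $[t-r^2,t+r^2]\cap[0,T)$. It is $1$--Lipschitz in $x$. The $\eps$--regularity theorem of Hein--Naber and Bamler~\cite[Section~10]{Bam20a} provides $\eps_n>0$ such that
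\begin{equation}\label{epsreg}
\sN_{x,\sigma}(\lambda)\geq-\eps_n\quad\Longrightarrow\quad r_{\Rm}(x,\sigma)\geq\eps_n\sqrt\lambda .
\end{equation}

We regard the elements of $\sU$ as space--time points at time $T$. For two space--time points at times $t_1\leq t_2$, with kernels $\nu$ and $\nu'$, the distance of~\cite{FL25} is
\begin{equation}\label{dstar}
d^*=\inf_{t\leq t_1}\max\big\{\sqrt{t_2-t},\,W_1^{g(t)}(\nu_t,\nu'_t)\big\}.
\end{equation}
In particular, $d^*((p,t),u)\leq d_{g(t)}(p,z_t)+C\sqrt\tau$. Thus anchors are weak anchors.

\begin{lemma}[Uniqueness of the kernel]\label{unique}
If $u\in\sU$ and $d^*((p,\sigma),u)\to0$ as $\sigma\to T$, then $\sU_p=\{u\}$.
\end{lemma}

\begin{proof}
Times which nearly realize the infimum in~\eqref{dstar} tend to $T$ with $\sigma$. By Point~5 of Lemma~\ref{known}, $W_1^{g(t)}(\nu_{p,\sigma;t},\nu_t)\to0$ for each fixed $t$. Hence every limit of $u_{p,\sigma}$ equals $u$.
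\end{proof}

\section{The Limit $\sW$--Density as a Pointwise Bound}\label{secW}

\begin{proof}[Proof of Theorem~\ref{pointwise}]
Write $\Theta=\Theta(u)$. The potential satisfies
\begin{equation}\label{evol}
\partial_tf=-\Delta f+\abs{\nabla f}^2-\RRR+\frac n{2\tau},
\end{equation}
so $q=\tau(f-n/2)$ solves $\Box q=-w$. If $\Box k=0$, it follows that
\begin{equation}\label{qk}
\frac d{dt}\int_Mqk\,d\nu_t=-\int_Mwk\,d\nu_t-2\tau\int_M\scal{\nabla f,\nabla k}\,d\nu_t .
\end{equation}

Let $h\geq0$ solve $\Box h=0$ on $[t_0,T)$, with arbitrary smooth nonnegative data at $t_0$. Its mean $\bar h=\int h\,d\nu_t$ is constant. The function $k=h-\bar h$ has mean zero and bounded gradient. Points~2 and~3 of Lemma~\ref{known} give $\Var_{\nu_t}(f)\leq C$ and $\Var_{\nu_t}(k)=O(\tau)$. Therefore
\[
\int_Mqk\,d\nu_t=O(\tau^{3/2}),\qquad \tau\int_M\scal{\nabla f,\nabla k}\,d\nu_t=O(\tau^{1/2}).
\]
Integrating~\eqref{qk} from $t$ to $T$, we obtain
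\begin{equation}\label{mean}
\frac1\tau\int_t^T\!\int_Mwk\,d\nu_\sigma\,d\sigma=O(\tau^{1/2}).
\end{equation}

By Point~1 of Lemma~\ref{known}, $I(t)=\int wh\,d\nu_t$ is nonpositive and non--decreasing. Hence $\int wk\,d\nu_t=I(t)-\bar h\,\theta_u(t)$ has a limit as $t\to T$, and this limit is zero by~\eqref{mean}. Consequently $I(t_0)\leq\lim_{t\to T}I(t)=\bar h\,\Theta$, that is,
\[
\int_M(w-\Theta)\,h\,d\nu_{t_0}\leq0 .
\]
Since $h(\cdot,t_0)\geq0$ was arbitrary, \eqref{harnack} follows.

The nonnegative function $\Theta-w$ has integral $\Theta-\theta_u(t)$, which tends to zero. This gives~\eqref{sets} and $\Theta=\sup w$. The function $(\Theta-w)u$ is a nonnegative supersolution of the adjoint heat equation. If it vanishes at $(x,t_0)$, then it vanishes on $M\times[t_0,T)$ by the strong maximum principle, and $\Phi=0$ there.

For Point~2, let $\nu^j$ be the measure of $u_j$ at time $t_j$. The values $f_j(p_j,t_j)$ are bounded. By~\eqref{center}, the second moments of $\nu^j$ about $p_j$ are therefore bounded in the metrics $\wt g(t_j)$. Thus $\nu^j(M\setminus B_{\wt g(t_j)}(p_j,r))\leq Cr^{-2}$, and the limit is normalized.

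Both on $M$ and on the limit shrinker~\cite[Lemma~4.2]{MM15}, the entropy is the integral of either of the two functions $w$ and $\tau(\RRR+\abs{\nabla f}^2)+f-n$. The first is nonpositive, so Fatou's lemma gives $\limsup_j\theta_{u_j}(t_j)\leq\sW(\ginf,\finf)$. The second is bounded below by $-C$, and no mass is lost. Hence Fatou's lemma also gives $\liminf_j\theta_{u_j}(t_j)\geq\sW(\ginf,\finf)$.
\end{proof}

From now on we write $F=f-\Theta(u)$.

\begin{lemma}[The potential at a fixed point]\label{line}
For every $u\in\sU$,
\begin{equation}\label{ode}
2\tau\,\partial_tF\geq F+\tau\abs{\nabla F}^2-\tau\RRR,\qquad\int_MF\,d\nu_t\leq\frac n2 .
\end{equation}
If $p$ is singular and $u\in\sU_p$, then $\Theta(u)\leq-\eps_n$.
\end{lemma}

\begin{proof}
Eliminating $\Delta f$ from~\eqref{evol} gives $2\tau\partial_tf=f-w+\tau\abs{\nabla f}^2-\tau\RRR$. The first inequality then follows from~\eqref{harnack}. Since $\sN$ is bounded, \eqref{qk} with $k=1$ yields $\sN(t)=\frac1\tau\int_t^T\theta_u\leq\Theta(u)$. This is the second inequality, and it also shows that $\sN(t)\to\Theta(u)$.

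Suppose that $u=\lim u_{p,\sigma_i}$ and $\Theta(u)>-\eps_n$. Then there is $t_0<T$ with $\sN_{p,\sigma_i}(\sigma_i-t_0)>-\eps_n$ for all large $i$. Choose $i$ with $\eps_n^2(\sigma_i-t_0)>T-\sigma_i$. By~\eqref{epsreg}, $p$ is not singular.
\end{proof}

\section{Tangent Solitons and their Potentials}\label{secSol}

A \emph{singular shrinker} is the metric completion $X$ of a connected Riemannian $n$--manifold $(\sR,\ginf)$, with singular set $X\setminus\sR$ of codimension at least four, together with a smooth function $\finf$ on $\sR$ such that
\[
\Rc_{\ginf}+\nabla^2\finf=\frac{\ginf}2,\qquad\int_{\sR}(4\pi)^{-n/2}e^{-\finf}dV_{\ginf}=1 .
\]
Its \emph{entropy} is the constant $\finf-\RRR_{\ginf}-\abs{\nabla\finf}^2$. It is \emph{smooth} if $X=\sR$, and then this constant equals $\sW(\ginf,\finf)$. A smooth shrinker either has positive scalar curvature everywhere or is the Gaussian soliton, whose entropy is zero~\cite[Lemma~4.2]{MM15}.

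We say that $(M,g_j,f_j)$ \emph{converges} to $X$ if there are embeddings $\psi_j$ into $M$ of an exhaustion of $\sR$ such that the pulled back metrics and potentials converge locally smoothly, and the pulled back distances converge locally uniformly. We omit $f_j$ when it need not be specified. The convergence is \emph{based at $p$} if $d_{g_j}(p,\psi_j(x))$ is bounded for $x\in\sR$. If $X$ is smooth, every ball of fixed radius about $\psi_j(x)$ eventually lies in the image of a fixed compact set. Based convergence is then, after passing to a subsequence, pointed Cheeger--Gromov convergence.

\begin{prop}[Bamler~\cite{Bam23}, {\cite[Theorems~2.5, 2.10, 2.18, 2.37 and~2.46]{Bam20b}}]\label{bamler}\
\begin{enumerate}
\item For $u\in\sU$ and $t_j\to T$, a subsequence of $(M,\wt g(t_j),f(t_j))$ converges to a tangent soliton of $u$. It is a singular shrinker of entropy $\Theta(u)$, so that
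\begin{equation}\label{aux}
\RRR_{\ginf}+\abs{\nabla\Finf}^2=\Finf .
\end{equation}
Every tangent soliton arises in this way. If $n=4$, it is a smooth orbifold shrinker with isolated singular points.
\item Let $\sigma_j\to T$ and $\lambda_j\to0$. If $\sN_{x_j,\sigma_j}(A\lambda_j)\to\Theta_*$ for every $A>0$, then a subsequence of $(M,\lambda_j^{-1}g(\sigma_j-\lambda_j),f_{x_j,\sigma_j}(\sigma_j-\lambda_j))$ converges to a singular shrinker of entropy $\Theta_*$.
\end{enumerate}
\end{prop}

In both cases the potentials are bounded at $\psi_j(x)$. By~\eqref{center}, the centers therefore stay at bounded rescaled distance from $\psi_j(x)$.

The space--time form of this convergence is needed only for Theorem~\ref{singular}. In it we put the singular time at zero.

\begin{prop}[Fang--Li~\cite{FL25}, Li--Wang~{\cite[Sections~1--3]{LW26}}]\label{spacetime}
In Point~1 above, after passing to a further subsequence, the rescaled space--times with the distance $d^*$ and the base point $u$ converge in the pointed Gromov--Hausdorff sense to a proper space $Z$. The following holds at times $t<0$.
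\begin{enumerate}
\item The regular points of $Z$ are the limits of points whose rescaled curvature radii are bounded below. Near them, the metrics, the time vector fields and the kernels converge smoothly.
\item The slice $Z_t$ is the completion of its regular part, and it is the tangent soliton with metric $\abs t\ginf$. Its distance dominates $d^*$. The function $\Finf$ is continuous and proper on $Z_t$. On the regular part, $\partial_t\Finf=\abs{\nabla\Finf}^2\leq\Finf/\abs t$.
\item For regular $y\in Z_t$ and $t'<t$, the kernel $\nu_{y;t'}$ is a probability measure on the regular part of $Z_{t'}$. Its second moment about some point is at most $H_n(t-t')$, and
\begin{equation}\label{moment}
\int\Finf\,d\nu_{y;t'}=\frac{t}{t'}\,\Finf(y)+\Big(1-\frac{t}{t'}\Big)\frac n2 .
\end{equation}
\end{enumerate}
\end{prop}

\section{Proofs of the Fixed--Point Theorems}\label{secProofs}

\begin{proof}[Proof of Theorem~\ref{main}]
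By~\eqref{aux}, $\Finf=\RRR_{\ginf}$ at critical points. A uniform scalar curvature bound thus bounds the critical values, as asserted in the statement. Fix $c>n/2$ larger than all critical values of all the functions $\Finf$.

\emph{Step 1: the high levels are barriers.} We claim that for every $c'\geq c$ there are $\delta>0$ and $t_*<T$ with
\begin{equation}\label{barrier}
\tau\abs{\nabla F}^2\geq\delta\quad\text{and}\quad\tau\,\partial_tF\geq\delta\qquad\text{on }\{c\leq F\leq c',\ t\geq t_*\}.
\end{equation}
Consider any sequence $(x_j,t_j)$ with $t_j\to T$ and $c\leq F(x_j,t_j)\leq c'$. By~\eqref{center}, $d_{\wt g(t_j)}(x_j,z_{t_j})$ is bounded. Since the tangent solitons are smooth, a subsequence of $(M,\wt g(t_j),F(t_j),x_j)$ converges smoothly to some $(X,\ginf,\Finf,x)$ with $\Finf(x)\geq c$. In particular $\nabla\Finf(x)\neq0$. Now $\tau\abs{\nabla F}^2(x_j,t_j)\to\abs{\nabla\Finf}^2(x)$, and~\eqref{ode} and~\eqref{aux} give
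\[
\liminf_{j\to\infty}\,2\tau\,\partial_tF(x_j,t_j)\geq\big(\Finf+\abs{\nabla\Finf}^2-\RRR_{\ginf}\big)(x)=2\abs{\nabla\Finf}^2(x)>0 .
\]
So neither quantity in~\eqref{barrier} can be at most $1/j$ along such a sequence, which proves the claim.

\emph{Step 2: trapping.} Let $t_*$ correspond to $c'=c$, and put $U_t=\{F(\cdot,t)\leq c\}$ for $t\geq t_*$. This set is compact. It is nonempty because $\int F\,d\nu_t\leq n/2$. By~\eqref{barrier}, a function $t\mapsto F(x,t)$ can meet the value $c$ only with positive derivative. Hence $U_{t'}\subset\operatorname{int}U_t$ for $t'>t$, and
\[
K_0=\bigcap_{t\geq t_*}U_t
\]
is compact and nonempty. By~\eqref{center}, its points are anchors.

If $p\notin K_0$, then $F(p,t)>c$ for $t$ close to $T$. Since $\int^Tdt/\tau=\infty$, \eqref{barrier} shows that $F(p,t)$ eventually exceeds any given $c'$ and stays above it. Thus $F(p,t)\to\infty$. This forces $d_{\wt g(t)}(p,z_t)\to\infty$, for otherwise smooth subconvergence would keep $F(p,t)$ bounded along a sequence. We conclude that $K=K_0$. For $p\notin K$, the second moment bound in~\eqref{center} gives $\nu_t(B_{\wt g(t)}(p,r))\to0$. Point~3 then follows from~\eqref{sets}.

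\emph{Step 3: blow--ups at anchors.} Let $p\in K$. Lemma~\ref{unique} gives $\sU_p=\{u\}$. The bound~\eqref{gaussp} follows from~\eqref{center} and the triangle inequality. The convergence in Proposition~\ref{bamler} is based at $p$, so it is pointed Cheeger--Gromov convergence. The limit has entropy $\Theta(u)=\Theta(p)$.

If $p$ is singular, this entropy is negative by Lemma~\ref{line}. Every limit is then non--flat with $\RRR_{\ginf}>0$. So every sequence $(T-t_j)\RRR(p,t_j)$ with $t_j\to T$ has a subsequence with a finite positive limit, which gives the two--sided bound. If $p$ is not singular, then $\RRR_{\ginf}$ vanishes at the base point and the limit is flat. This proves Point~2.

\emph{Step 4: topology.} By~\eqref{barrier}, each $U_t$ is a smooth compact domain, possibly without boundary. Multiply the time--dependent vector field $-\partial_tF\,\nabla F/\abs{\nabla F}^2$ by a cut--off function which equals one near $\{F=c\}$ and is supported where $\nabla F\neq0$. Its flow preserves $\{F=c\}$, so it gives diffeomorphisms $\phi_{t,t'}:U_t\to U_{t'}$ for $t'\geq t$. The domains are nested, so the maps $\phi_{t,\sigma}$, $\sigma\in[t,t']$, form a homotopy inside $U_t$. Hence the inclusion $U_{t'}\subset U_t$ is a homotopy equivalence.

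Let $X$ be the tangent soliton obtained along $t_j\to T$. By~\eqref{center}, $\Finf$ is proper, and for large $j$ the sets $U_{t_j}$ lie in the images under $\psi_j$ of a fixed compact subset of $X$. The convergence is smooth and $c$ is a regular value of $\Finf$. Therefore $U_{t_j}$ is diffeomorphic to $\{\Finf\leq c\}$ for large $j$. Since $\Finf$ is proper and has no critical points in $\{\Finf\geq c\}$, the manifold $X$ is diffeomorphic to $\{\Finf<c\}$. Thus
\[
X\cong\operatorname{int}U_t\qquad\text{for every }t\geq t_* .
\]
The right--hand side does not depend on $X$.

In particular the sets $U_t$ are connected, and so is their nested intersection $K$. Their interiors form a neighborhood basis of $K$. By the continuity of \v{C}ech cohomology, $\check H^*(K)=\varinjlim H^*(U_t)\cong H^*(X)$. This proves Points~1 and~4.
\end{proof}

Near the singular points of a tangent soliton, we have no pointwise upper bound for $F$ on $M$. In the next proof we therefore trap with a heat average of $F$.

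\begin{proof}[Proof of Theorem~\ref{singular} --- Existence of weak anchors]
We may assume $\delta\leq1/2$. For a small $\eps>0$ to be fixed below, and for $t$ close to $T$, put $t^-=t-\eps\tau$ and
\[
\varrho(x,t)=\int_M\min\{F(\cdot,t^-),c+1\}\,d\nu_{x,t;t^-}.
\]
This function is continuous. The same formula defines a function $\varrho_\infty$ at the regular points of each limit $Z$.

\emph{Step 1: $\varrho_\infty$ approximates the potential.} Let $y\in Z_t$ be regular, and consider $\xi=\sqrt{\Finf}$ under the measure $\nu_{y;t^-}$. This function is $\frac12\abs{t^-}^{-1/2}$--Lipschitz, so $\Var(\xi)\leq H_n\eps/4$. By~\eqref{moment}, the mean of $\xi^2$ is $m=(\Finf(y)+\eps n/2)/(1+\eps)$. The mean of $\xi$ lies in $[0,\sqrt m]$, and hence
\[
\int(\xi-\sqrt m)^2\,d\nu_{y;t^-}\leq2\Var(\xi)\leq H_n\eps/2 .
\]
The map $\xi\mapsto\min\{\xi^2,c+1\}$ is Lipschitz. We can therefore fix $\eps=\eps(n,c,\delta)$ such that, on every $Z$,
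\begin{equation}\label{approx}
\big\lvert\varrho_\infty-\min\{\Finf,c+1\}\big\rvert\leq\delta/4 .
\end{equation}

\emph{Step 2: compactness.} We claim that
\begin{equation}\label{bounded}
\varrho(x,t)\leq c+\tfrac12\quad\Longrightarrow\quad d^*((x,t),u)\leq C\sqrt\tau .
\end{equation}
Since $F\geq-C$, the hypothesis implies that $\{F(\cdot,t^-)<c+1\}$ has $\nu_{x,t;t^-}$--measure at least $C^{-1}$. By~\eqref{center}, this set lies within distance $C\sqrt\tau$ of $z_{t^-}$. By Chebyshev's inequality, so does the center of $\nu_{x,t;t^-}$. Thus $W_1^{g(t^-)}(\nu_{x,t;t^-},\nu_{t^-})\leq C\sqrt\tau$, which proves~\eqref{bounded}.

Next, $\varrho(\cdot,t)$ is the value at time $t$ of a solution of the heat equation with uniformly bounded data at time $t^-$. On $[t-\eps\tau/2,t]$, this solution has gradient at most $C/\sqrt{\eps\tau}$; see~\cite[Theorem~4.1]{Bam20a}. By~\eqref{dstar}, the functions $\varrho(\cdot,t)$ are therefore uniformly Lipschitz with respect to $d^*/\sqrt\tau$.

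At regular points of $Z$, the functions $\varrho$ converge to $\varrho_\infty$, because the kernels converge smoothly on a set of full limit measure. Regular points are dense in each slice. Hence $\varrho_\infty$ extends continuously to each slice, \eqref{approx} holds everywhere, and $\varrho\to\varrho_\infty$ along every convergent sequence of points of the rescaled time $-1$ slices.

\emph{Step 3: the barrier.} We claim that there is $t_*<T$ with the following property.
\begin{itemize}
\item[$(\ast)$] If $t\geq t_*$ and $\varrho(x,t)=c$, then there is $t'<t$ such that $\varrho(x,t')<c$ and $\varrho(x,\cdot)\leq c+\frac12$ on $[t',t]$.
\end{itemize}
Suppose that $(x_j,t_j)$ are counterexamples with $t_j\to T$. By~\eqref{bounded}, a subsequence converges after rescaling to a point $y\in Z_{-1}$. By~\eqref{approx}, $\abs{\Finf(y)-c}\leq\delta/4$, so $y$ is regular by hypothesis.

Follow the time vector field backwards from $y$. While $\abs{\Finf-c}\leq\delta$, the function $\Finf$ decreases at rate $\abs t\abs{\nabla\Finf}^2\geq\delta$ with respect to $\log\abs t$. On compact time intervals this region is a compact subset of the regular part. So the trajectory exists until $\Finf=c-\delta/2$. By~\eqref{approx}, $\varrho_\infty\leq c+\delta/2$ along it, and $\varrho_\infty\leq c-\delta/4$ at its end. The curves $t\mapsto(x_j,t)$ converge to this trajectory, and we have a contradiction.

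\emph{Step 4: trapping.} Let $t_1>t_*$. The semigroup property and~\eqref{ode} give $\int\varrho(\cdot,t_1)\,d\nu_{t_1}\leq n/2$. So there is a point $x$ with $\varrho(x,t_1)<c$. Let $\bar t$ be the least $t\in[t_*,t_1]$ such that $\varrho(x,t)\leq c$ and $\varrho(x,\cdot)\leq c+\frac12$ on $[t,t_1]$. If $\bar t>t_*$, then $\varrho(x,\bar t)=c$, and the time $t'$ provided by $(\ast)$ is less than $t_*$ by minimality. In either case, $\varrho(x,\cdot)\leq c+\frac12$ on $[t_*,t_1]$.

The compact sets of points with this last property are thus nonempty, and they decrease as $t_1\to T$. By~\eqref{bounded}, any point of their intersection is a weak anchor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{singular} --- Dimension four]
The orbifold points are isolated, so they are critical points of $\Finf$. If the tangent soliton is unique, Sard's theorem gives a regular value $c>2$, and properness gives $\delta$. If instead $\RRR_{\ginf}\leq C$ on all tangent solitons, then~\eqref{aux} shows that $c=C+3$ and $\delta=1$ will do. This proves Point~2.

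For Point~3, let $r=r_{\Rm}/\sqrt\tau$. For a positive integer $A$, put
\[
Q_A(s)=\int_{B_{\wt g(t)}(p,A)}r^{-7/2}\,dV_{\wt g(t)} .
\]
These balls lie within $d^*$--distance $C(A)\sqrt\tau$ of $u$. Bamler's space--time estimate for powers of $r_{\Rm}^{-1}$ below the fourth~\cite[Theorem~2.28]{Bam20b} therefore gives $\int_i^{i+1}Q_A\,ds\leq C_A$, uniformly in $i$. The set
\[
G=\{s:\ Q_A(s)\leq2^AC_A/\eta\text{ for all }A\}
\]
has the required measure by Chebyshev's inequality.

Let $s\in G$, and work in the metric $\wt g(t)$. Consider a minimizing geodesic segment of length $L$ contained in $B(p,A-1)\cap\{r<\rho\}$, where $\rho$ is small. Choose disjoint balls $B(x_i,r_i/2)$, with $x_i$ on the segment and $r_i=r(x_i)$, whose fivefold enlargements cover it. Then $L\leq5\sum r_i$. On each ball, $r$ is comparable to $r_i$, and the volume is at least $\kappa r_i^4$ by Perelman's non--collapsing theorem. Hence
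\[
L\leq5\sqrt\rho\,\sum_i\sqrt{r_i}\leq C\sqrt\rho\;Q_A(s)\leq C(A,\eta)\sqrt\rho .
\]
The rescaled diameters are bounded below by Proposition~\ref{bamler}. So, for small $\rho$, every point of $B(p,A-2)$ lies within distance $2C(A,\eta)\sqrt\rho$ of $\{r\geq\rho\}$.

Now let $s(t_j)\in G$, and pass to a subsequence as in Propositions~\ref{bamler} and~\ref{spacetime}. For fixed $A$ and $\rho$, the sets $B(p,A)\cap\{r\geq\rho\}$ eventually lie in the image under $\psi_j$ of a compact subset of $\sR$. Distances converge uniformly there, and $\sR$ is dense in the proper space $X$. Letting $\rho\to0$ and $A\to\infty$ gives pointed Gromov--Hausdorff convergence along a further subsequence. Finally, $\Theta(u)=\Theta(p)$ by Lemma~\ref{unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prescribed}]
For Point~1, suppose that $J(p,\sigma_j)\geq(T-\sigma_j)^k$ for some $k$ and some $\sigma_j\to T$. Put $S_j=-\log(T-\sigma_j)$. Since $\RRR\geq-C$, we have $\int_0^{\sigma_j}\RRR_+(p,t)\,dt\leq CS_j$. Let $\ell_j(\lambda)$ be the right--hand side of~\eqref{ell} with $\sigma=\sigma_j$ and $t=\sigma_j-\lambda$. Fubini's theorem gives
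\[
\int_0^{\sigma_j}\ell_j(\lambda)\,\frac{d\lambda}\lambda\leq\int_0^{\sigma_j}\RRR_+(p,t)\,dt\leq CS_j .
\]

Let $A_j=e^{\sqrt{S_j}}$ and $D_j(\lambda)=\sN_{p,\sigma_j}(\lambda/A_j)-\sN_{p,\sigma_j}(A_j\lambda)\geq0$. The Nash entropy is monotone and bounded, so the integral of $D_j\,d\lambda/\lambda$ over $[e^{-S_j/2},e^{-S_j/4}]$ is at most $C\sqrt{S_j}$. This interval therefore contains a number $\lambda_j$ with
\[
\ell_j(\lambda_j)+\sqrt{S_j}\,D_j(\lambda_j)\leq C .
\]

After passing to a subsequence, $\sN_{p,\sigma_j}(A\lambda_j)$ has the same limit $\Theta_*$ for all $A>0$. Since $p$ is singular and $T-\sigma_j=o(\lambda_j)$, \eqref{epsreg} gives $\Theta_*\leq-\eps_n$. Put $t_j=\sigma_j-\lambda_j$, so that $(T-t_j)/\lambda_j\to1$. Point~2 of Proposition~\ref{bamler} provides the limit. The convergence is based at $p$ by~\eqref{center}, because $f_{p,\sigma_j}(p,t_j)\leq\ell_j(\lambda_j)\leq C$.

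For Point~2, we have $\int_0^t\RRR_+(p,\sigma)\,d\sigma\leq C(1+\abs s)$. Let $u\in\sU_p$. Passing to the limit in~\eqref{ell} and summing over dyadic intervals, we find
\begin{equation}\label{ellT}
f(p,t)\leq\frac1{2\sqrt\tau}\int_t^T\sqrt{T-\sigma}\;\RRR_+(p,\sigma)\,d\sigma\leq C(1+\abs s).
\end{equation}
By~\eqref{center}, $d^2_{g(t)}(p,z_t)\leq C\tau(1+\abs s)\to0$. Hence $\sU_p=\{u\}$ by Lemma~\ref{unique}.

Now integrate~\eqref{ode} at $p$ and use~\eqref{ellT}:
\[
\int_0^t\frac{F(p,\sigma)}{T-\sigma}\,d\sigma\leq\int_0^t\RRR(p,\sigma)\,d\sigma+2F(p,t)-2F(p,0)\leq C(1+\abs s).
\]
By~\eqref{center}, the averages of $d^2_{\wt g(t)}(p,z_t)$ with respect to $s$ are bounded. So this quantity is at most $C/\eta$ on a set of lower density at least $1-\eta$. Along that set, the convergence in Proposition~\ref{bamler} is based at $p$.

Under the hypothesis of Point~3, the middle term of~\eqref{ellT} is bounded. Then $p$ is an anchor by~\eqref{center}.
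\end{proof}

\begin{proof}[Proof of Proposition~\ref{example}]
Take one of the rotationally symmetric degenerate neckpinches on $S^3$ constructed by Angenent--Isenberg--Knopf~\cite{AIK15}. It is of Type~II, and its curvature blows up at a pole $p$.

Suppose that a blow--up sequence based at $p$ converges to a singular shrinker of negative entropy. Since $n=3$, this limit is smooth. It is non--flat, so it is a quotient of the round sphere or of the round cylinder~\cite{CCZ08}. By symmetry, its Ricci tensor at the base point is a multiple of the metric, which excludes the cylinder. The limit is therefore compact with positive curvature, and $g(t)$ has positive curvature for some $t<T$. By Hamilton's theorem~\cite{Ham82} the flow is then of Type~I, a contradiction.

Let $u\in\sU_p$. Lemma~\ref{line} gives $\Theta(u)<0$, and Theorem~\ref{main} applies. By the previous paragraph, $p\notin K$, so $d_{\wt g(t)}(p,z_t)\to\infty$. The set $\{f(\cdot,t)\leq n/2\}$ is nonempty because $\sN\leq0$, and by~\eqref{center} it stays at bounded $\wt g(t)$--distance from $z_t$. Hence there is no $\bar r$ such that $f\geq3n$ outside $B_{\wt g(t)}(p,\bar r)$ for all $t$. This is the bound of~\cite[Corollary~2.9]{MM15}.
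\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AIK15} S.~Angenent, J.~Isenberg and D.~Knopf. Degenerate neckpinches in Ricci flow. {\em J. Reine Angew. Math.}, 709:81--117, 2015.

\bibitem{Bam20a} R.~Bamler. Entropy and heat kernel bounds on a Ricci flow background. {\em arXiv:2008.07093}.

\bibitem{Bam23} R.~Bamler. Compactness theory of the space of super Ricci flows. {\em Invent. Math.}, 233:1121--1277, 2023.

\bibitem{Bam20b} R.~Bamler. Structure theory of non--collapsed limits of Ricci flows. {\em arXiv:2009.03243}.

\bibitem{BD} R.~Buzano and G.~Di~Matteo. A local singularity analysis for the Ricci flow and its applications to Ricci flows with bounded scalar curvature. {\em Calc. Var. PDE}, 61, 2022. Part~II, {\em arXiv:2606.12379}.

\bibitem{CCZ08} H.--D.~Cao, B.--L.~Chen and X.--P.~Zhu. Recent developments on Hamilton's Ricci flow. {\em Surveys in Differential Geometry}, XII:47--112, 2008.

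\bibitem{CMZ} P.--Y.~Chan, Z.~Ma and Y.~Zhang. On Ricci flows with closed and smooth tangent flows. {\em Calc. Var. PDE}, 2024.

\bibitem{CM25} T.~H.~Colding and W.~P.~Minicozzi~II. Singularities of Ricci flow and diffeomorphisms. {\em Publ. Math. IH\'ES}, 2025.

\bibitem{EMT11} J.~Enders, R.~M\"uller and P.~Topping. On Type~I singularities in Ricci flow. {\em Comm. Anal. Geom.}, 19:905--922, 2011.

\bibitem{FMZ08} F.~Fang, J.~Man and Z.~Zhang. Complete gradient shrinking Ricci solitons have finite topological type. {\em C. R. Math. Acad. Sci. Paris}, 346:653--656, 2008.

\bibitem{FL25} H.~Fang and Y.~Li. On the structure of noncollapsed Ricci flow limit spaces. Preprint, 2025.

\bibitem{FL26} H.~Fang and Y.~Li. Strong uniqueness and rectifiability of generalized cylindrical singularities in Ricci flow. {\em arXiv:2605.17001}.

\bibitem{Hal} M.~Hallgren. The entropy of Ricci flows with Type--I scalar curvature bounds. {\em arXiv:2007.10376}.

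\bibitem{Ham82} R.~S.~Hamilton. Three--manifolds with positive Ricci curvature. {\em J. Diff. Geom.}, 17:255--306, 1982.

\bibitem{HN14} H.--J.~Hein and A.~Naber. New logarithmic Sobolev inequalities and an $\eps$--regularity theorem for the Ricci flow. {\em Comm. Pure Appl. Math.}, 67:1543--1561, 2014.

\bibitem{JS26} W.~Jian and J.~Song. Type~I estimates for the K\"ahler--Ricci flow I, II. {\em arXiv:2609.39620} and {\em arXiv:2610.22941}.

\bibitem{Li26} Y.~Li. Strong uniqueness of generalized cylindrical tangent flows. {\em arXiv:2611.41106}.

\bibitem{LW26} Y.~Li and B.~Wang. On the tangent flows of noncollapsed Ricci flow limit spaces. {\em arXiv:2610.05204}.

\bibitem{LYZ26} Y.~Li, L.~Yan and W.~Zhang. On the geometry of asymptotically conical Ricci shrinkers (II): strong uniqueness. {\em arXiv:2610.41345}.

\bibitem{MM15} C.~Mantegazza and R.~M\"uller. Perelman's entropy functional at Type~I singularities of the Ricci flow. {\em J. Reine Angew. Math.}, 703:173--199, 2015. {\em arXiv:1205.4143}.

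\bibitem{Nab10} A.~Naber. Noncompact shrinking 4--solitons with nonnegative curvature. {\em J. Reine Angew. Math.}, 645:125--153, 2010.

\bibitem{Per02} G.~Perelman. The entropy formula for the Ricci flow and its geometric applications. {\em arXiv:math/0211159}.

\bibitem{Top05} P.~Topping. Diameter control under Ricci flow. {\em Comm. Anal. Geom.}, 13:1039--1055, 2005.

\bibitem{Wan18} B.~Wang. The local entropy along Ricci flow, Part~A: the no--local--collapsing theorems. {\em Camb. J. Math.}, 6:267--346, 2018.

\end{thebibliography}
}
\end{document}
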